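\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{proba}{Problem A}
\newtheorem*{probb}{Problem B}
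\newtheorem*{probc}{Problem MBV}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for Mach configurations]{Sharp regularity thresholds for the local stability of direct Mach configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the incoming flow must be for a direct Mach configuration with subsonic downstream flow to be locally stable, for the two-dimensional steady Euler equations of a polytropic gas. Assuming that the shock polars cross transversally, Chen, Deng and You proved existence for perturbations that are small in $C^{2,\alpha}$ and uniqueness for perturbations that are small in $C^{3,\alpha}$. For the same problem we prove that the configuration is stable under small perturbations with modulus of continuity $\omega$ if and only if $\omega$ satisfies the Dini condition. H\"older continuous solutions are unique for perturbations that are small in $C^{1,\alpha}$, however small $\alpha>0$ is, and uniqueness fails for perturbations that are small in $C^1$. We also compute the critical H\"older exponent of the downstream flow. Transversality is not assumed. The main tool is a length--area estimate for the level curves of the quasiregular map formed by the flow direction and the pressure.
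\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

When an oblique shock meets a wall too steeply for regular reflection, one observes the pattern discovered by Mach \cite{Mach}. The incident shock, the reflected shock and the Mach stem meet at a triple point, from which a slip line issues. Von Neumann \cite{vN} constructed piecewise constant flows of this kind; see also \cite{CF,Serre}. These \emph{Mach configurations} describe real flows only if they survive perturbations of the incoming gas. In this paper we identify the classes of perturbations that they survive, for direct configurations with subsonic flow on both sides of the slip line.

For regular reflection there is a global theory in potential flow \cite{CF18}, and for steady transonic shocks attached to wedges there is a stability theory for the full Euler system \cite{CCF}. The stability theory of Mach configurations began with the work of S.-X.~Chen on the steady case \cite{Chen1}, which he extended to other settings in \cite{Chen2,Chen3,Chen4}. Fang, Liu and Yuan \cite{FLY} proved uniqueness of the flat configuration for uniform incoming flow.

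The work closest to ours is that of Chen, Deng and You \cite[Theorem 1.1]{CDY}. They fix the triple point, truncate the domain, and assume that the two shock polars cross transversally. They construct a nearby Mach configuration when the incoming perturbation is small in $C^{2,\alpha}$. When it is small in $C^{3,\alpha}$, they prove uniqueness among solutions that are small in a weighted $C^{2,\alpha}$ norm. Their downstream flow is $C^{0,\alpha}$ up to the corners, for $\alpha$ below an unspecified constant.

We study the same boundary value problem and find the threshold in each of these three statements. Existence holds exactly for Dini classes of perturbations. Uniqueness holds in $C^{1,\alpha}$ and fails in $C^1$. The H\"older estimate holds below an explicit exponent and fails above it. Subsonic flows without shocks tolerate even discontinuous incoming data \cite{CHWX}; we know of no earlier determination of the corresponding threshold for a transonic shock.

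Consider the steady Euler equations of a polytropic gas with exponent $\gamma>1$:
\begin{equation}\label{euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad \dv(\rho\uu\BB)=0,
\end{equation}
where $\BB=\frac12|\uu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. We write $U=(\rho,u_1,u_2,p)$, $w=u_2/u_1$, $\CA=p/\rho^\gamma$ and $M=|\uu|/\sqrt{\gamma p/\rho}$. On a $C^1$ curve with normal $\nn$, the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[\rho\uu\cdot\nn]=0,\qquad [\rho(\uu\cdot\nn)\uu+p\nn]=0,\qquad [\rho(\uu\cdot\nn)\BB]=0.
\end{equation}

The background configuration consists of four constant states separated by rays from the origin $O$. The state $U_0^{I-}$ lies ahead of the incident shock and the Mach stem, and $U_0^{I+}$ lies between the incident and reflected shocks. The states $U_0^+$ and $U_0^-$ lie behind the reflected shock and the Mach stem. They have velocities $(u_\pm,0)$ with $u_\pm>0$, Mach numbers $M_\pm$, and a common pressure $p_0$. The entropy conditions say that $p_0^{I-}<p_0^{I+}<p_0$. The reflected shock and the Mach stem are the graphs of $s_0^\pm(x_1)=k^\pm x_1$, $x_1>0$. Our only assumption is that the configuration is direct and subsonic:
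\begin{equation}\label{direct}
k^-<0<k^+,\qquad M_+<1,\qquad M_-<1 .
\end{equation}
Let $dw+\tau^\pm dp=0$ be the tangent at $(0,p_0)$ to the shock polar of $U_0^{I\pm}$ in the $(w,p)$-plane. The hypothesis $\tau^+\neq\tau^-$ of \cite{CDY} follows from \eqref{direct}; see Lemma \ref{lem-polar}.

Fix $l>0$. Let $\Omega^{I\pm}$ be the closed triangle in which $0\le x_1\le l$ and $x_2$ lies between $\frac12k^\pm x_1$ and $2k^\pm x_1$. An \emph{incoming flow} is a pair $U^I=(U^{I+},U^{I-})$ of continuous weak solutions of \eqref{euler} on these triangles. Its norms are taken on each triangle and added. It is \emph{admissible} if, near $O$, its components extend to the flows on the two sides of an incident shock through $O$. For such a flow, a solution of the following problem completes a Mach configuration.

\begin{proba}
Find functions $s^\pm,\zeta\in C^1[0,l]$ that vanish at $0$, with $s^-<\zeta<s^+$ on $(0,l]$ and with graphs $S^\pm\subset\Omega^{I\pm}$ and $\Gamma$. Find also states $U^\pm\in C(\overline{\Omega^\pm})$, where $\Omega^\pm$ is the region between $\Gamma$ and $S^\pm$. They must satisfy:
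\begin{enumerate}
\item $U^\pm$ is a weak solution of \eqref{euler} in $\Omega^\pm$;
\item $U^{I\pm}$ and $U^\pm$ satisfy \eqref{RH} on $S^\pm$;
\item $p^+=p^-$ and $w^+=w^-=\zeta'$ on $\Gamma$, and $w,p\in H^1_{\loc}$ in the open region between $S^-$ and $S^+$;
\item $w+\tau^-p$ is constant on $\LL=\{l\}\times[s^-(l),s^+(l)]$.
\end{enumerate}
\end{proba}

This is Problem A of \cite{CDY}, posed in a larger class. We also consider \textbf{Problem A$'$}, in which (4) is replaced by the condition that $p$ be constant on $\LL$. In both problems the constant is unknown. For $0\le\alpha<1$ we measure the distance of a solution from the background by
\[
\NN_\alpha:=\sum_\pm\Big(\|U^\pm-U_0^\pm\|_{C^{0,\alpha}(\overline{\Omega^\pm})}+\|s^\pm-s_0^\pm\|_{C^{1,\alpha}}\Big)+\|\zeta\|_{C^{1,\alpha}},
\]
where $C^{k,0}=C^k$. When $\NN_0$ is small, the downstream flow is subsonic and the entropy conditions hold.

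A \emph{modulus of continuity} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Set
\[
\|f\|_\omega:=\sup|f|+\sup_{z\ne z'}\frac{|f(z)-f(z')|}{\omega(|z-z'|)},\qquad
\omega^*(R):=\int_0^R\frac{\omega(r)}r\,dr .
\]
The Dini condition is $\omega^*(1)<\infty$. Constants below depend only on the background, on $l$, and on $\omega$ or $\alpha$.

\begin{theorem}[Existence]\label{thm1}
Assume \eqref{direct}, and let $\omega$ be a modulus of continuity.
\begin{enumerate}
\item[(i)] If $\omega^*(1)<\infty$, there are $\ve_0,C>0$ such that, whenever $\|U^I-U_0^I\|_\omega\le\ve_0$, each of Problems A and A$'$ has a solution with
\[
\NN_0\le C\|U^I-U_0^I\|_\omega .
\]
\item[(ii)] If $\omega^*(1)=\infty$, there is $\delta>0$ with the following property. For every $\ve>0$ there is an admissible $C^\infty$ incoming flow with $\|U^I-U_0^I\|_\omega\le\ve$ for which conditions \textup{(1)--(3)} cannot be satisfied with $\NN_0\le\delta$.
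\end{enumerate}
\end{theorem}

Part (ii) does not involve the exit condition. It shows in particular that no direct subsonic Mach configuration is stable under perturbations that are only uniformly small.

To state the critical exponent, set
\begin{equation}\label{def-mu}
\mu_\pm=\frac{\sqrt{1-M_\pm^2}}{\gamma p_0M_\pm^2},\quad
\theta_\pm=\arctan\Big(|k^\pm|\sqrt{1-M_\pm^2}\Big),\quad
A_\pm=\begin{pmatrix}0&\mu_\pm\\-1/\mu_\pm&0\end{pmatrix}.
\end{equation}
Let $\lambda_O$ be the least positive root of
$(1,\tau^+)\,e^{\lambda\theta_+A_+}e^{\lambda\theta_-A_-}(-\tau^-,1)^\top=0$, and put
\begin{equation}\label{def-alpha}
\begin{gathered}
\lambda_+=\frac{\arctan(\tau^+/\mu_+)-\arctan(\tau^-/\mu_+)}{\pi/2-\theta_+},\qquad
\lambda_0=\frac2\pi\arctan\frac{\mu_+\mu_-+(\tau^-)^2}{|\tau^-|(\mu_--\mu_+)},\\
\alpha_*:=\min\{\lambda_O,\lambda_+,\lambda_0\}.
\end{gathered}
\end{equation}
The three numbers belong to the triple point and to the ends of the reflected shock and of the slip line. Lemma \ref{lem-polar} implies $0<\alpha_*<1$. A singularity at the triple point was predicted on formal grounds by Sternberg \cite{Sternberg}.

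\begin{theorem}[H\"older exponent]\label{thm2}
Assume \eqref{direct}.
\begin{enumerate}
\item[(i)] If $0<\alpha<\alpha_*$, there are $\ve_0,C>0$ such that, whenever $\|U^I-U_0^I\|_{C^{0,\alpha}}\le\ve_0$, Problem A has a solution with
$\NN_\alpha\le C\|U^I-U_0^I\|_{C^{0,\alpha}}$.
\item[(ii)] If $\alpha_*<\alpha<1$, there are $\delta>0$ and admissible incoming flows converging to $U_0^I$ in $C^\infty$ for which Problem A has no solution with $\NN_0\le\delta$ and $\NN_\alpha<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm3}
Assume \eqref{direct}, and let $0<\alpha<\alpha_*$.
\begin{enumerate}
\item[(i)] There are $\ve_0,\delta>0$ such that the following holds whenever $\|U^I-U_0^I\|_{C^{1,\alpha}}\le\ve_0$. Problem A has exactly one solution with $\NN_0\le\delta$ and $\NN_\alpha<\infty$. Problem A$'$ has exactly one solution with $\NN_0\le\delta$.
\item[(ii)] For every $\ve>0$ there is an admissible incoming flow with $\|U^I-U_0^I\|_{C^1}\le\ve$ for which Problem A has two distinct solutions with $\NN_\alpha\le\ve$.
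\end{enumerate}
\end{theorem}

We use the Lagrangian elliptic system for $(w,p)$ from \cite{Chen1}. From \cite{CDY} we take the unknowns $w+\tau^\pm p$ and the idea of treating both subsonic regions as one domain. We label each streamline by the point at which it leaves the shock. This fixes all three free boundaries, and the coefficients of the system never have to be differentiated.

The Dini condition is the classical condition for a conjugate harmonic function to be bounded \cite[Chapter III]{Garnett}. Conjugation does not preserve it, however, so Theorem \ref{thm1}(i) does not follow by iterating a linear estimate. We use instead that $(w,p)$ is a quasiregular map. Along a level curve of one component, the shock condition bounds the increment of the other in terms of $\omega$ of the diameter of the curve. The length--area method turns this into a nonlinear maximum estimate. Quasiconformal methods are classical in subsonic potential flow \cite{Bers}, and maximum principles were combined with the geometry of the polar in \cite{FLY}. Our H\"older estimates use corner expansions as in \cite{Kondratiev} and the scaling argument of Simon \cite{Simon}.

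\begin{remark}[Scope of the results]
The results concern structural stability of the steady truncated problem with fixed triple point. By Theorem \ref{thm3}, for the data treated in \cite{CDY} our H\"older solution is the one found there; we do not rederive its weighted second-derivative bounds. The non-uniqueness in Theorem \ref{thm3}(ii) is caused by condition (4), which is tangent to the polar of the Mach stem. We do not decide the endpoint $\alpha=\alpha_*$, nor uniqueness for Problem A$'$ below $C^{1,\alpha}$. The proofs of the parts (i) never use that $U^I$ solves \eqref{euler}.
\end{remark}

Section \ref{sec-reform} transfers the problem to a fixed triangle, and Section \ref{sec-lin} linearizes it. Section \ref{sec-mbv} treats the linear problem, and Section \ref{sec-qr} contains the length--area estimates. The parts (i) of the theorems are proved in Section \ref{sec-sol}, and the parts (ii) in Section \ref{sec-opt}.

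\section{Reformulation of Problem A in a fixed triangle}\label{sec-reform}

We first recall the shock polar \cite{CF}. Let $E$ be an upstream state with density $\rho^I$, velocity $\uu^I$, direction $w^I$ and pressure $p^I$, and let $p$ be the downstream pressure. Let $\chi$ and $\beta$ be the acute angles between the shock and the upstream and downstream velocities, so that $\vartheta=\chi-\beta$ is the deflection. With $\nu=\frac{\gamma-1}{\gamma+1}$, $Q=\rho^I|\uu^I|^2$ and $\Delta=p-p^I$,
\begin{equation}\label{polar}
\begin{gathered}
R:=\frac{\rho}{\rho^I}=\frac{p+\nu p^I}{p^I+\nu p}=\frac{\tan\chi}{\tan\beta},\qquad
\tan\vartheta=\frac{\Delta}{Q-\Delta}\cot\chi,\\
Q\sin^2\chi=\Pi:=\tfrac{\gamma+1}2(p+\nu p^I).
\end{gathered}
\end{equation}
At the background $\tan\beta_\pm=|k^\pm|$, so neither shock is normal. Hence, near the background, \eqref{RH} determines the downstream state and the slope of the shock as smooth functions of $(p,E)$. In particular $w=\Theta^\pm(p,E)$ and $(s^\pm)'=H^\pm(p,E)$, where
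\[
\Theta^\pm:=\tan(\arctan w^I\pm\vartheta),\qquad H^\pm:=\tan(\arctan w^I\pm\chi).
\]
At the background, $\po_p\Theta^\pm=-\tau^\pm$ and $\po_pH^\pm\ne0$.

Mass conservation gives a stream function with $d\psi=\rho u_1dx_2-\rho u_2dx_1$ and $\psi(O)=0$. Put $m=1/(\rho u_1)$. The remaining equations in \eqref{euler} say that the last three of the forms
\begin{equation}\label{forms}
dx_2=w\,dx_1+m\,d\psi,\quad -p\,dx_1+u_2\,d\psi,\quad pw\,dx_1+(u_1+pm)\,d\psi,\quad \BB\,d\psi
\end{equation}
are closed. Conditions \eqref{RH} say that the restrictions of $d\psi$ and of these forms to a shock agree from the two sides.

Let
\[
D=\{z=(x,y):\ 0<x<l,\ -x\tan\theta_-<y<x\tan\theta_+\}.
\]
Denote its upper, lower and vertical sides by $\Sigma^+,\Sigma^-,\Sigma^0$, and its vertices by $O$ and $P^\pm=(l,\pm l\tan\theta_\pm)$. Put $P^0=(l,0)$, $\II=(0,l)\times\{0\}$ and $D^\pm=D\cap\{\pm y>0\}$.

Suppose that (1)--(3) hold with $\NN_0$ small. Set $x=x_1$, and give the label $y=\pm r\tan\theta_\pm$ to the streamline that leaves $S^\pm$ at $x_1=r$. Then
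\begin{equation}\label{def-J}
J(y):=\frac{d\psi}{dy}=\pm\cot\theta_\pm\;\rho u_1\big((s^\pm)'-w\big)\Big|_{(r,s^\pm(r))}
\end{equation}
is close to a positive constant on each side. The map $(x_1,x_2)\mapsto z$ is therefore bi-Lipschitz and piecewise $C^1$. It sends $\Omega^\pm,S^\pm,\Gamma,\LL$ to $D^\pm,\Sigma^\pm,\overline\II,\Sigma^0$. By \eqref{forms}, in $D^\pm$,
\begin{equation}\label{lagr}
w_y=(Jm)_x,\quad p_y=-(Ju_2)_x,\quad (pw)_y=\big(J(u_1+pm)\big)_x,\quad \BB_x=0 .
\end{equation}
Since $w,p\in H^1_{\loc}$, all components of $U$ have $x$-derivatives in $L^2_{\loc}$. Given the first two equations, the third is equivalent to $(u_1)_x+w(u_2)_x+mp_x=0$. Given also $\BB_x=0$, this is equivalent to $\CA_x=0$.

Set $W=(w,p-p_0)^\top$ and $E^\pm(x)=U^{I\pm}(x,s^\pm(x))$. Let $Z(y)$ be the value of $(p,E^\pm)$ at the point of $\Sigma^\pm$ of height $y$. By \eqref{RH} and \eqref{def-J}, the quantities $J,\CA,\BB$ are smooth functions of $Z(y)$. The state $U$ is a smooth function of $(W,\CA,\BB)$. Thus $(Jm,-Ju_2)^\top=\Phi^\pm(W,Z(y))$ in $D^\pm$, with $\Phi^\pm$ smooth. Put $A=\po_W\Phi^\pm$.

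Finally define the linear functionals
\[
\ell^\pm=(1,\tau^\pm),\qquad \ell^0=\ell^--t\ell^+ .
\]
The exit condition of Problem A corresponds to $t=0$. That of Problem A$'$ corresponds to $t=1$, because $\tau^+\ne\tau^-$ by Lemma \ref{lem-polar} below.

\begin{probb}
Find $W\in C(\overline D)\cap H^1_{\loc}(D)$ and $s^\pm\in C^1[0,l]$, with $s^\pm(0)=0$, such that
\begin{align}
&W_y=A(W,Z(y))W_x&&\text{a.e. in }D,\label{B1}\\
&w=\Theta^\pm(p,E^\pm),\quad (s^\pm)'=H^\pm(p,E^\pm)&&\text{on }\Sigma^\pm,\label{B2}\\
&\ell^0W\text{ is constant}&&\text{on }\Sigma^0.\label{B3}
\end{align}
\end{probb}

\begin{lemma}\label{lem-equiv}
Let $\|U^I-U_0^I\|_\infty$ be small. Solutions of Problem A (or A$'$) with $\NN_0$ small correspond one-to-one to solutions of Problem B for $t=0$ (or $t=1$) with $\|W\|_\infty$ small. For $0\le\alpha<1$,
\[
C^{-1}\|W\|_{C^{0,\alpha}}\le\NN_\alpha\le C\big(\|W\|_{C^{0,\alpha}}+\|U^I-U_0^I\|_{C^{0,\alpha}}\big).
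\]
\end{lemma}

\begin{proof}
We have derived \eqref{B1}--\eqref{B2} from (1)--(3). Conversely, given a solution of Problem B, define $J,\CA,\BB$ from $Z$, and then $U$ from $(W,\CA,\BB)$. Then \eqref{lagr} holds. Since $w=\Theta^\pm$, the trace of $U$ on $\Sigma^\pm$ is the downstream state given by \eqref{RH}.

The form $w\,dx+Jm\,dy$ is closed in $D$, so it equals $dX$ with $X(O)=0$. Its coefficients are close to their background values, so $z\mapsto(x,X(z))$ is bi-Lipschitz and piecewise $C^1$. By \eqref{def-J}, $dX/dx=(s^\pm)'$ along $\Sigma^\pm$. Hence $\Sigma^\pm$ is mapped onto the graph of $s^\pm$. Put $\zeta=X(\cdot,0)$, so that $\zeta'=w$. The function $\psi=\int_0^yJ$ is a stream function and the forms \eqref{forms} are closed. This gives a solution in the physical plane. The two constructions are inverse to each other, and the inequalities follow from the formulas.
\end{proof}

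\section{Linearization}\label{sec-lin}

We need three facts about the background.

\begin{lemma}\label{lem-polar}
Assume \eqref{direct}. Then:
\begin{enumerate}
\item[(a)] $M_-<M_+$, and hence $\mu_->\mu_+$;
\item[(b)] $\tau^-<0$ and $\tau^-<\tau^+$;
\item[(c)] $\kappa:=\po\Theta^-/\po\rho^I\neq0$ at the background.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the triple-shock entropy theorem \cite{HM} for a polytropic gas. As a function of $\log(p/p^I)$, the quantity $\log R$ vanishes at $0$ and has derivative $(1-\nu^2)/(1+\nu^2+\nu(p/p^I+p^I/p))$. It is thus strictly concave, hence strictly subadditive, on $(0,\infty)$. So the density of $U_0^+$ exceeds that of $U_0^-$. The two states have the same $p$ and $\BB$. Therefore $u_+>u_-$ and $M_+>M_-$.

(b) For either shock put
\[
e=\frac{p^I}{p_0},\quad d=1-e,\quad q=\frac ed,\quad \sigma=\frac1{M^2}-1,\quad a=\tan\vartheta,\quad h=\frac{(1+\nu)e}{1+\nu e},
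\]
where $M$ is the downstream Mach number. Then $d_->d_+$, $q_-<q_+$, $\sigma_->\sigma_+>0$ and $w_0^{I\pm}=\mp a_\pm$. Written in downstream quantities, the shock relations give
\begin{equation}\label{down}
M^2\sin^2\beta=1-\frac d{1+\nu},\qquad a=\frac{d\cot\beta}{\gamma M^2+d},\qquad \cos^2\beta\le\frac d{1+\nu};
\end{equation}
the inequality uses $M<1$.

We first derive a relation between the two shocks. Replace $p$ by $p-p_0$ in the first three forms of \eqref{forms}, and write them together as $\mathbf a\,dx_1+\mathbf b\,d\psi$ with $\mathbf a,\mathbf b\in\R^3$. Across each of the three shocks, $[\mathbf b]$ is a multiple of $[\mathbf a]$. In the incoming states $\mathbf a=(\mp a_\pm,\Delta_\pm,\pm a_\pm\Delta_\pm)$. In the downstream states $\mathbf a=0$ and $\mathbf b=(m_\pm,0,u_\pm)$. So $(m_--m_+,0,u_--u_+)$ is a linear combination of the two incoming vectors $\mathbf a$. Its middle entry vanishes, and $p_0/\Delta=1+q$. Therefore
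\[
1+\frac{a_-q_-+a_+q_+}{a_-+a_+}=p_0\frac{m_--m_+}{u_+-u_-}
=\frac{\gamma-1}\gamma\Big(\frac{\BB}{u_+u_-}+\frac12\Big)\le1+\frac{\sigma_-+\sigma_+}{2\gamma}.
\]
Here we used $p_0m=\frac{\gamma-1}\gamma(\BB/u-u/2)$, then $2/(u_+u_-)\le u_+^{-2}+u_-^{-2}$ and $\BB/u^2=\frac12+\frac1{(\gamma-1)M^2}$. In particular,
\begin{equation}\label{three}
\frac{a_-q_-+a_+q_+}{a_-+a_+}<\frac{\sigma_-+\sigma_+}2,\qquad\text{and so}\qquad q_-<\sigma_- .
\end{equation}

Next, \eqref{polar} gives $p\,\po_p\chi=\frac{\tan\chi}{2(1+\nu e)}$ and $p\,\po_p\log R=\frac{(1-\nu^2)e}{(1+\nu e)(e+\nu)}$. Differentiating $\tan\chi=R\tan\beta$, we find
\[
2\gamma p_0M^2\,\po_p\vartheta=(1+h)\cot\beta-(1-h)R\tan\beta .
\]
Since $(1-h)R=(M\sin\beta)^{-2}-1$, the numbers $T_\pm:=\pm2\gamma p_0\tau^\pm=-2\gamma p_0\po_p\vartheta_\pm$ satisfy
\[
T=b(\sigma-h\cos^2\beta)\ge b\sigma-cq,\quad b:=\frac1{M^2\sin\beta\cos\beta},\quad c:=\frac{(1+\nu)d\cot\beta}{M^2}.
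\]
By \eqref{down}, $c\le b$. Hence $T\ge b(\sigma-q)$ and $T\ge c(\sigma-q)$. By \eqref{three}, $T_->0$, that is, $\tau^-<0$. Moreover,
\[
ab=\frac{d}{M^2\sin^2\beta\,(\gamma M^2+d)}\qquad\text{and}\qquad \frac ca=(1+\nu)\Big(\gamma+\frac d{M^2}\Big)
\]
are both larger for the Mach stem than for the reflected shock, by (a) and \eqref{down}.

If $a_-\ge a_+$, then $\sum a_\pm\sigma_\pm\ge\frac12(a_-+a_+)(\sigma_-+\sigma_+)$, and \eqref{three} gives
\[
T_++T_-\ge\frac{c_+}{a_+}\sum_\pm a_\pm(\sigma_\pm-q_\pm)>0 .
\]
If $a_-<a_+$, then $b_->b_+$, and the weighted mean in \eqref{three} is at least $\frac12(q_-+q_+)$. Hence $T_++T_-\ge b_+\sum(\sigma_\pm-q_\pm)>0$. In both cases $\tau^+>\tau^-$.

(c) By \eqref{polar}, $\po_Q\log\tan\vartheta=\frac1{2(Q-\Pi)}-\frac1{Q-\Delta}$. This is positive if $Q-\Pi<\Pi-\Delta$, that is, if $M^2\cos^2\beta<RM^2\sin^2\beta=\frac{1+\nu e}{1+\nu}$. The last inequality follows from \eqref{down}.
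\end{proof}

At the background, $J=\rho u/\sqrt{1-M^2}$, $\po_pm=(1-M^2)/(\rho^2u^3)$, $\po_wu_2=u$ and $\po_wm=\po_pu_2=0$. Hence the background value $A_0$ of $A$ is the matrix $A_\pm$ of \eqref{def-mu} in $D^\pm$. Set
\[
LV:=V_y-A_0V_x,\qquad G^\pm(p,E):=\Theta^\pm(p,E)+\tau^\pm(p-p_0).
\]
Then \eqref{B1} and the first condition in \eqref{B2} become
\begin{equation}\label{Blin}
LW=(A-A_0)W_x\ \text{ in }D,\qquad \ell^\pm W=G^\pm(p,E^\pm)\ \text{ on }\Sigma^\pm .
\end{equation}
The functions $G^\pm$ vanish at the background. If $\|W\|_\infty$ and $\|U^I-U_0^I\|_\infty$ are at most $\delta$, then
\begin{equation}\label{small}
|A-A_0|+|\po_pG^\pm|\le C\delta .
\end{equation}

For $V=(V_1,V_2)^\top$ we write $v_1=\ell^+V$ and $v_2=\ell^-V$. The equation $LV=0$ says that $\mu_\pm V_2+iV_1$ is holomorphic in $D^\pm$. If $LV=F$, then
\[
\mu^{-1}F_1^2+\mu F_2^2=\mu^{-1}|\nabla V_1|^2+\mu|\nabla V_2|^2+2\det\nabla V .
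\]
Since $\tau^+>\tau^-$, it follows that
\begin{equation}\label{coercive}
c|\nabla V|^2\le C|LV|^2+\det\nabla(v_1,v_2),\qquad c>0 .
\end{equation}
Subtracting a constant from $V$, multiplying by a cutoff and integrating gives, for $B_{2r}\subset D$,
\begin{equation}\label{cacc}
\|\nabla V\|_{L^2(B_r)}\le C\|LV\|_{L^2(B_{3r/2})}+C\osc_{B_{3r/2}}V .
\end{equation}
If $|LV|\le C\delta|\nabla V|$ with $\delta$ small, the same argument gives \eqref{cacc} without the term $LV$.

A map $f\in H^1_{\loc}(D;\R^2)$ is \emph{$K$-quasiregular} if $\|\nabla f\|^2\le K\det\nabla f$ a.e. We also use this word for a reflection of such a map. By \eqref{coercive}, if $|LV|\le C\delta|\nabla V|$ with $\delta$ small, then $(v_1,v_2)$ is quasiregular and sense-preserving, with $K$ depending only on the background. This applies to every small solution of \eqref{B1}. We use two classical facts about a nonconstant sense-preserving $K$-quasiregular map $f$.
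\begin{enumerate}
\item[(Q1)] $f=h\circ\Psi$, where $\Psi$ is a $K$-quasiconformal map of $D$ onto the unit disc that sends the centroid to $0$, and $h$ is holomorphic (Stoilow factorization, \cite[Section 5.5]{AIM}). In particular $f$ is open. Since $D$ is a bi-Lipschitz image of the disc, Mori's theorem \cite[Chapter III]{Ahlfors} shows that $\Psi$ and $\Psi^{-1}$ are H\"older continuous up to the boundary, with exponent and constant depending only on $K$ and $D$.
\item[(Q2)] $\Mod f(\FF)\le K\Mod\FF$ for every family $\FF$ of paths in $D$ (Poletsky's inequality, \cite[Theorem II.8.1]{Rickman}). Here $\Mod\FF$ is the infimum of $\int\varrho^2$ over Borel functions $\varrho\ge0$ whose integral along each locally rectifiable path of $\FF$ is at least $1$.
\end{enumerate}

\section{A mixed boundary value problem}\label{sec-mbv}

The linearized problem is the following.

\begin{probc}
Find $V$ such that $LV=F$ in $D$, $\ell^\pm V=g^\pm$ on $\Sigma^\pm$, and $\ell^0V-g^0$ is constant on $\Sigma^0$.
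\end{probc}

We begin with an energy estimate for a variant with four boundary arcs. Let $\Sigma_*\subset\Sigma^0$ be a closed segment from $P^-$ to a point below $P^0$, and let $0\le t\le1$. For $t=0$ we also allow $\Sigma_*=\emptyset$. Let $\HH$ be the space of $V\in H^1(D;\R^2)$ such that
\[
v_1=0\text{ on }\Sigma^+\cup\Sigma_*,\qquad v_2=0\text{ on }\Sigma^-,\qquad v_2-tv_1\text{ is constant on }\Sigma^0\setminus\Sigma_* .
\]
If $\Sigma_*\neq\emptyset$, fix a smooth function $0\le\varphi\le1$ equal to $0$ on $\Sigma^-$ and to $1$ on $\Sigma^0\setminus\Sigma_*$. If $\Sigma_*=\emptyset$, take $\varphi=0$; the constant is then zero, since an $H^1$ trace has no jumps.

\begin{lemma}\label{lem-H1}
The map $L:\HH\to L^2$ is bijective, and $\|V\|_{H^1}\le C\|LV\|_{L^2}$. There is $\delta_0>0$ such that every $V\in\HH$ with $|LV|\le\delta_0|\nabla V|+\mathrm{const}$ is continuous on $\overline D$. The constants $C,\delta_0$ do not depend on $\Sigma_*$.
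\end{lemma}

\begin{proof}
Let $c_0$ be the constant on $\Sigma^0\setminus\Sigma_*$, and write $v_2=\tilde v+c_0\varphi+t\varphi v_1$. The function $\tilde v$ is an $H^1$ limit of smooth functions that vanish on $\po D\setminus(\Sigma^+\cup\Sigma_*)$. By Stokes' formula $\int_Ddv_1\wedge d\tilde v=0$, and
\[
\int_Ddv_1\wedge dv_2=\int_{\po D}\Big(c_0v_1+\frac t2v_1^2\Big)d\varphi=0 .
\]
The estimate follows from \eqref{coercive} and Poincar\'e's inequality.

The map $(v_1,v_2)\mapsto(v_1,v_2-t\varphi v_1)$ identifies $\HH$ with the space for $t=0$. By the method of continuity, it suffices to prove surjectivity for $t=0$. By \eqref{coercive}, the system $LV=F$ can be solved algebraically for $\nabla v_2$. It takes the form
\[
((v_2)_y,-(v_2)_x)=\mathsf a\nabla v_1+\mathsf bF,
\]
where $\mathsf a,\mathsf b$ are piecewise constant matrices and $\mathsf a$ has positive definite symmetric part. The Lax--Milgram lemma gives $v_1\in H^1$, vanishing on $\Sigma^+\cup\Sigma_*$, such that $\int(\mathsf a\nabla v_1+\mathsf bF)\cdot\nabla\phi=0$ for all $\phi\in H^1$ vanishing there. The field $\mathsf a\nabla v_1+\mathsf bF$ is divergence free, which defines $v_2$. The same identity says that $v_2$ is constant on $\Sigma^-$ and on $\Sigma^0\setminus\Sigma_*$. We normalize the first constant to be zero.

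For the last assertion, let $B_{2r}$ lie in $D$, or be centred on $\po D$ and meet only the boundary arcs through its centre. Among the constant vectors that satisfy the boundary conditions of $V$ on these arcs, let $\bar V$ be closest to the mean of $V$ over $D\cap B_{2r}\setminus B_r$. For a cutoff $\eta$ we have $\eta(V-\bar V)\in\HH$. The estimate and Poincar\'e's inequality give, for $\delta_0$ small,
\[
\int_{D\cap B_r}|\nabla V|^2\le C\int_{D\cap B_{2r}\setminus B_r}|\nabla V|^2+C'r^2 .
\]
Filling the hole and iterating shows that the left side is $O(r^{2\alpha})$ for some $\alpha>0$. Morrey's lemma gives the continuity.
\end{proof}

\begin{lemma}\label{lem-kernel}
Let $t\in\R$, and let $V\in C(\overline D)\cap H^1_{\loc}(D)$ be a nonzero solution of Problem MBV with zero data. Then $t<0$, $v_1(P^-)\ne0$, and $v_1$ does not change sign in $\overline D$.
\end{lemma}

\begin{proof}
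Since $V(O)=0$, the map $f=(v_1,v_2)$ is nonconstant. Put $c=v_1(P^-)$. The loop $f(\po D)$ lies in three lines. Within them it is homotopic to the triangle with successive vertices $(0,0)$, $(c,0)$, $(0,-tc)$. By (Q1), the values of $f$ off the three lines are dense in $f(D)$, and the loop has positive winding number about each of them. So the triangle is nondegenerate and counterclockwise, which means $-tc^2>0$, and it encloses $f(D)$.
\end{proof}

\noindent{\bf Expansions in cones.}
Let $z_0\in\overline D$. Consider the tangent cone of $D$ at $z_0$, with the matrix $A_0$ and the boundary functionals that it inherits. In polar coordinates about $z_0$, the equation $LV=0$ reads $rV_r=-A_0V_\theta$. The matrix $\operatorname{diag}(1/\mu,\mu)A_0$ is skew and is the same on both sides of $\II$. Hence $-A_0\po_\theta$, with the homogeneous boundary conditions or with periodicity, is self-adjoint in $L^2(d\theta)$ with weight $\operatorname{diag}(1/\mu,\mu)$. It has compact resolvent, and its eigenfunctions solve $\phi_\lambda'=\lambda A_0\phi_\lambda$.

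Suppose that $V\in H^1_{\loc}$ is continuous up to the boundary, that $LV=0$ for $r<r_0$, and that each boundary functional of $V$ is constant on its ray. Pairing the equation with $\phi_\lambda$ gives
\begin{equation}\label{expand}
V-V(z_0)=\sum_{\lambda>0}c_\lambda r^\lambda\phi_\lambda(\theta)\quad\text{in }L^2(d\theta),\qquad 0<r<r_0 .
\end{equation}
The terms with $\lambda\le0$ are absent by continuity at $z_0$.

If $z_0\notin\{O,P^\pm,P^0\}$, the eigenvalues are integers. For $z_0\in\II$ this holds because the trace of $e^{\lambda\pi A_-}e^{\lambda\pi A_+}$ is $2\cos^2\lambda\pi-(\frac{\mu_+}{\mu_-}+\frac{\mu_-}{\mu_+})\sin^2\lambda\pi$, which equals $2$ only for integer $\lambda$.

At the four remaining points, $\phi_\lambda$ must turn from the kernel of one boundary functional to the kernel of the next. The matrix $e^{\theta A_\pm}$ multiplies $\mu_\pm V_2+iV_1$ by $e^{i\theta}$. So the total turning angle is strictly increasing in $\lambda$, and it exceeds $\pi$ for every positive eigenvalue except the least. For $t=0$, the least positive eigenvalues at $O$, $P^+$ and $P^-$ are $\lambda_O$, $\lambda_+$ and $\pi/(\pi/2-\theta_-)>2$. At $P^0$ the condition $\ell^-e^{\lambda\pi A_-/2}e^{\lambda\pi A_+/2}(-\tau^-,1)^\top=0$ reduces to
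\[
\sin\tfrac{\pi\lambda}2\,\Big((\mu_+\mu_-+(\tau^-)^2)\cos\tfrac{\pi\lambda}2+\tau^-(\mu_--\mu_+)\sin\tfrac{\pi\lambda}2\Big)=0,
\]
whose least positive root is $\lambda_0$. We call $\alpha\in(0,1)$ \emph{exceptional} for $t$ if it is an eigenvalue at one of the four points. There are finitely many such numbers, and for $t=0$ the least is $\alpha_*$.

Define
\[
\|F\|_{(\alpha)}:=\sup_{B_{2r}\subset D}r^{-\alpha}\|F\|_{L^2(B_r)},\qquad
\|V\|_{X_\alpha}:=\|V\|_{C^{0,\alpha}(\overline D)}+\|\nabla V\|_{(\alpha)},
\]
and let $X_\alpha$ be the corresponding Banach space.

\begin{proposition}\label{prop-lin}
\textup{(a)} Let $t\in\{0,1\}$, and let $\alpha\in(0,1)$ not be exceptional. Every $V\in X_\alpha$ satisfies
\begin{equation}\label{est-lin}
\|V\|_{X_\alpha}\le C\Big(\|LV\|_{(\alpha)}+\sum_\pm\|\ell^\pm V\|_{C^{0,\alpha}(\Sigma^\pm)}+[\ell^0V]_{\alpha;\Sigma^0}\Big).
\end{equation}
\textup{(b)} Let $0<\alpha<\alpha_*$ and let $|t|$ be sufficiently small. For $\|F\|_{(\alpha)}<\infty$ and $g^\pm,g^0\in C^{0,\alpha}$, Problem MBV has a unique solution in $X_\alpha$, and \eqref{est-lin} holds.
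\end{proposition}

\begin{proof}
(a) We first prove \eqref{est-lin} with $C\|V\|_\infty$ added on the right. By \eqref{cacc}, it suffices to bound $[V]_\alpha$. If this fails, there are $V_n$ with $[V_n]_\alpha=1$ for which $\|V_n\|_\infty$ and the right side of \eqref{est-lin} tend to zero. Choose $z_n,z_n'$ at distance $r_n>0$ with $|V_n(z_n)-V_n(z_n')|\ge\frac12r_n^\alpha$. Then $r_n\to0$.

Consider $r_n^{-\alpha}(V_n(z_n+r_nz)-V_n(z_n))$. Along a subsequence, the rescaled domains and interfaces converge to a translate of a tangent cone. The functions converge locally uniformly and, by \eqref{cacc}, weakly in $H^1_{\loc}$. The limit $V$ is nonconstant, $[V]_\alpha\le1$, $LV=0$, and its boundary functionals are constant on the rays. In \eqref{expand} we then have $|c_\lambda|r^\lambda\le Cr^\alpha$ for all $r>0$. As $\alpha$ is not an eigenvalue, all $c_\lambda$ vanish, a contradiction.

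The term $\|V\|_\infty$ is removed by compactness, since the homogeneous problem has only the zero solution by Lemma \ref{lem-kernel}.

(b) Invertibility is an open condition, so let $t=0$. Add a constant to $g^0$ so that it matches $g^-$ at $P^-$. Whitney extensions of the boundary data for $v_1$ and $v_2$ have gradients of order $\dist(z,\po D)^{\alpha-1}$, and so lie in $X_\alpha$. We may thus assume that the boundary data vanish.

Let first $F\in C_c^\infty(D^+\cup D^-)$. Lemma \ref{lem-H1} with $\Sigma_*=\emptyset$ gives a continuous solution $V$. Off the support of $F$, the holomorphic functions $h_\pm=\mu_\pm V_2+iV_1$ extend across the sides by reflection. They also extend across $\II$, because $h_+(z)+\overline{h_-(\bar z)}$ is real there and $h_+(z)/\mu_+-\overline{h_-(\bar z)}/\mu_-$ is imaginary. So $\nabla V$ is bounded away from $O,P^\pm,P^0$. At distance $r$ from these points, Cauchy's estimate and \eqref{expand} give $|\nabla V|=O(r^{\alpha_*-1})$. Hence $V\in X_\alpha$.

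A general $F$ is the $L^2_{\loc}$ limit of such functions $F_n$ with $\|F_n\|_{(\alpha)}\le C\|F\|_{(\alpha)}$: restrict $F$ to a compact subset of $D^+\cup D^-$ and mollify at a much smaller scale. By (a) the solutions are bounded in $X_\alpha$, and a subsequence converges to a solution for $F$.
\end{proof}

\section{Boundary estimates for quasiregular maps}\label{sec-qr}

In this section $\omega$ satisfies the Dini condition, $t\in\{0,1\}$, and constants may depend on $K$. Oscillations over a ball are taken over its intersection with $D$. Let $f=(f_1,f_2)$ be a bounded nonconstant $K$-quasiregular map of $D$ that is continuous on $\overline D\setminus\{O,P^\pm\}$.

By (Q1), for all but countably many $a$ the set $\{f_1=a\}$ contains no branch point. Its components are then a locally finite family of open arcs, which we call \emph{level arcs}. Each of them leaves every compact subset of $D$ at both ends, and $f_2$ is strictly monotone along it.

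Let $\FF$ be a family of subarcs of level arcs, on each of which $\osc f_2\le\Lambda$, and let $I\subset\R$ be the set of their levels. The family $f(\FF)$ contains a vertical segment of length at most $\Lambda$ above each point of $I$. By the Cauchy--Schwarz inequality its modulus is at least $|I|/\Lambda$, where $|I|$ denotes outer measure. So (Q2) gives
\begin{equation}\label{length-area}
|I|\le K\Lambda\Mod\FF .
\end{equation}

The nonrectifiable paths in $D$, and the nonconstant paths that end at a vertex, form families of modulus zero. Hence for almost every $a$, each level arc is a crosscut of $D$ whose endpoints are not vertices. We call such levels \emph{regular}. They have the following property.
\begin{enumerate}
\item[(S)] If $a$ is regular and $f_1(z)<a<f_1(z')$, some arc of level $a$ separates $z$ from $z'$ in $D$, and $f_1>a$ next to this arc on the side that contains $z'$.
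\end{enumerate}
Indeed, join $z$ to $z'$ by a path that crosses $\{f_1=a\}$ finitely often, and count crossings positively when $f_1$ increases. The total is $1$, so some arc is crossed a positive net number of times.

We call a level arc $\CC$ of regular level \emph{$N$-thin} if $\osc_\CC f_2\le N\omega(\diam\CC)$.

\begin{lemma}\label{lem-thin}
\textup{(a)} Let $z,z'\in D$. The levels of the $N$-thin arcs of diameter at most $R$ that separate $z$ from $z'$ have outer measure at most $CN\omega^*(R)$.

\textup{(b)} Let $B_r\subset B_R$ be concentric balls. The levels of the arcs that meet both $B_r$ and $D\setminus B_R$ have outer measure at most $C\osc_{B_R}f_2/\log(R/r)$.
\end{lemma}

\begin{proof}
A crosscut of the triangle with diameter at most $d$ cuts off a part of diameter at most $Cd$. So the separating arcs with diameter in $(d/2,d]$ lie in $B_{Cd}(z)\cup B_{Cd}(z')$. They have length at least $d/2$, so their modulus is at most $C$. By \eqref{length-area}, the thin ones among them have levels of outer measure at most $CN\omega(d)$. Summing over $d=2^{-j}R$ proves (a). The arcs in (b) contain subarcs that cross the annulus, and these have modulus at most $2\pi/\log(R/r)$.
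\end{proof}

We say that a side $\Sigma$ of $D$ has property (P) at level $a$, with constant $N$, if
\begin{equation}\tag{P}
|f_2(z)-f_2(z')|\le N\omega(|z-z'|)\quad\text{for }z,z'\in\Sigma\text{ with }f_1(z)=f_1(z')=a .
\end{equation}
An arc of level $a$ with both endpoints on such a side is $N$-thin. A level arc that joins the two sides meeting at a vertex $P$ will be called a \emph{corner arc} at $P$. The next lemma shows that only an innermost corner arc can fail to be thin. It requires no transversality of the two boundary conditions, which matters at $P^-$.

\begin{lemma}\label{lem-corner}
Let $a$ be regular, and let both sides at $P$ have property \textup{(P)} at level $a$. If a corner arc $\CC$ at $P$ of level $a$ is separated from $P$ by another arc $\CC'$ of level $a$, then $\CC$ is $CN$-thin.
\end{lemma}

\begin{proof}
We may assume that $f_1-a$ has the same sign on the sides of $\CC$ and $\CC'$ that face each other. Otherwise apply (S) to two points next to the arcs on these sides. This gives an arc that separates $\CC$ from $\CC'$ and has the required sign, and we use it in place of $\CC'$.

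The arc $\CC'$ is also a corner arc. Traverse $\CC$ and $\CC'$ from their endpoints $z_1,z_1'$ on one side to their endpoints $z_2,z_2'$ on the other. By the sign condition, $f_2$ increases along one arc and decreases along the other. Therefore
\[
\osc_\CC f_2+\osc_{\CC'}f_2\le|f_2(z_1)-f_2(z_1')|+|f_2(z_2)-f_2(z_2')| .
\]
All four endpoints lie within $C\diam\CC$ of $P$, and (P) finishes the proof.
\end{proof}

We apply these lemmas to maps $W$ that satisfy, on a side $\Sigma^j$, $j\in\{+,-,0\}$,
\begin{equation}\label{side}
|\ell^j(W(z)-W(z'))|\le\delta_1|W(z)-W(z')|+N\omega(|z-z'|),\qquad z,z'\in\Sigma^j .
\end{equation}
Let $f$ be a fixed invertible linear image of $W$ whose first component is not a multiple of $\ell^jW$. If $\delta_1$ is small, \eqref{side} implies (P) on $\Sigma^j$ at every level, with constant $CN$. We use only finitely many such images, and fix $\delta_1$ accordingly.

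\begin{proposition}\label{prop-cont}
Let $W$ be bounded, $K$-quasiregular, and continuous on $\overline D\setminus\{O,P^\pm\}$.

\textup{(a)} Suppose that $\overline{B_R}$ meets at most one closed side, and that \eqref{side} holds on the part of that side in $\overline{B_R}$. Then, for $r<R$,
\begin{equation}\label{est-osc}
\osc_{B_r}W\le\frac{C}{\log(R/r)}\osc_{B_R}W+CN\omega^*(R).
\end{equation}

\textup{(b)} If \eqref{side} holds on all three open sides, then $W$ extends continuously to $\overline D$.
\end{proposition}

\begin{proof}
We may assume that $W$ is nonconstant. Let $f_1$ be a linear functional of $W$ that is not proportional to $\ell^+$, $\ell^-$ or $\ell^0$, and let $f_2$ be independent of it. It suffices to prove both statements for $f_1$, since there are two independent choices.

(a) Let $z,z'\in D\cap B_r$. For each regular level between $f_1(z)$ and $f_1(z')$, (S) gives a separating arc, and this arc meets the segment $zz'$. Either it leaves $B_R$, or it has both endpoints on one side and is $CN$-thin. Now apply Lemma \ref{lem-thin}.

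(b) Suppose that a compact interval $I$ of positive length lies strictly between the lower and upper limits of $f_1$ at a vertex $P$. For each $n\ge1$ choose a small $R_n<1/n$, then a much smaller $r_n$, and then $z_n,z_n'\in D\cap B_{r_n}(P)$ with $I\subset(f_1(z_n),f_1(z_n'))$. By Lemma \ref{lem-thin}, the following holds for all regular $a\in I$ outside a set of outer measure less than $2^{-n-1}|I|$: an arc $\CC_n$ of level $a$ that separates $z_n$ from $z_n'$ lies in $B_{R_n}(P)$ and is not $CN$-thin. Such an arc is a corner arc.

Some regular level avoids all these exceptional sets. At that level, $\CC_n$ separates $\CC_1$ from $P$ when $n$ is large. This contradicts Lemma \ref{lem-corner}.
\end{proof}

\begin{proposition}\label{prop-sup}
Let $\Sigma_*\ne\emptyset$ be as in Section \ref{sec-mbv}, and let $N>0$. Suppose that $W\in C(\overline D)$ is $K$-quasiregular, satisfies \eqref{side} on $\Sigma^\pm$, and
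\[
|\ell^\pm W|\le N\text{ on }\Sigma^\pm,\qquad \ell^+W=0\text{ on }\Sigma_*,\qquad \ell^0W=c_0\text{ on }\Sigma^0\setminus\Sigma_*
\]
for some constant $c_0$. Then $\|W\|_\infty\le CN$, with $C$ independent of $\Sigma_*$ and $c_0$.
\end{proposition}

\begin{proof}
We may assume that $W$ is nonconstant. First take $f=(\ell^+W,\ell^-W)$. Property (P) holds on $\Sigma^-$ at every level, and on $\Sigma^0$ at every nonzero level. Fix $z\in D$ so close to $O$ that $|f_1|<2N$ on the segment $Oz$. Suppose $f_1(z')>2N$. For regular $a\in(2N,f_1(z'))$, let $\CC$ be the arc given by (S). It has no endpoint on $\Sigma^+$.

If both endpoints lie on one side, $\CC$ is $CN$-thin. Otherwise $\CC$ is a corner arc at $P^-$. The point $z$ is on the same side of $\CC$ as $O$, so $f_1>a$ next to $\CC$ on the side of $P^-$. Since $f_1(P^-)=0$, (S) gives another arc of level $a$ that separates $\CC$ from $P^-$. By Lemma \ref{lem-corner}, $\CC$ is again $CN$-thin. Lemma \ref{lem-thin}(a) now yields $f_1(z')\le CN$. The same applies to $-W$, so $|\ell^+W|\le CN$ in $D$.

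Next take $f=(\ell^0W,\ell^+W)$. By the first step, $|f_1|\le C_1N$ on $\Sigma^-$. Let $a\ne c_0$ be regular with $|a|>C_1N$. An arc of level $a$ has its endpoints on $\Sigma^+\cup\Sigma_*$. They cannot both lie on $\Sigma_*$, where $f_2=0$. If both lie on $\Sigma^+$, the arc is $CN$-thin by (P). In the remaining case its diameter is bounded below and $\osc f_2\le N$ on it, so it is $CN$-thin as well. Hence (S) and Lemma \ref{lem-thin}(a) give $|\ell^0W|\le CN$ in $D$.
\end{proof}

\section{Solution to the Mach configuration problem}\label{sec-sol}

By Lemma \ref{lem-equiv} it suffices to treat Problem B. Let $\CS$ be the set of pairs of Lipschitz functions with $s^\pm(0)=0$ and $|(s^\pm)'-k^\pm|\le\frac12|k^\pm|$. It is convex and compact in the uniform norm. In both iterations below, the shocks are updated by
\begin{equation}\label{update}
\tilde s^\pm(x)=\int_0^xH^\pm\big(p|_{\Sigma^\pm},E^\pm\big)\,dx' .
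\end{equation}
This pair lies in $\CS$ when the arguments of $H^\pm$ are near their background values.

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(i)}]
Let $t\in\{0,1\}$ and $0<\ve=\|U^I-U_0^I\|_\omega\le\delta$, where $\delta$ is small and will be fixed first. Compose $U^{I\pm}$ with the nearest-point projection onto $\Omega^{I\pm}$ and mollify. This gives Lipschitz fields $U_n^I$ that converge uniformly to $U^I$ and satisfy $\|U_n^I-U_0^I\|_\omega\le\ve$. Let $\Sigma_*$ have length $1/n$.

\emph{Step 1: approximate solutions.} In the arguments of $A$, $G^\pm$ and $H^\pm$, replace $U^I$ by $U_n^I$ and truncate the components of $W$ at $\pm\delta$. Then \eqref{small} holds for every $W$. We solve \eqref{B1}--\eqref{B2}, in the form \eqref{Blin}, with the exit conditions
\begin{equation}\label{exit-n}
\ell^+W=0\text{ on }\Sigma_*,\qquad \ell^0W\text{ is constant on }\Sigma^0\setminus\Sigma_* .
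\end{equation}
Let $0\le\varphi_1\le1$ be smooth, equal to $1$ on $\Sigma^+$ and to $0$ on $\Sigma_*$. Given $(W,s)\in H^1\times\CS$, define $Y$ in $D$ by
\[
\ell^+Y=\varphi_1G^+(p,E^+(x)),\qquad \ell^-Y=(1-\varphi)G^-(p,E^-(x))+t\varphi\,\ell^+Y .
\]
Then $Y$ satisfies \eqref{exit-n}, $\ell^\pm Y=G^\pm$ on $\Sigma^\pm$, and $|Y|+|\nabla Y|\le C\delta|\nabla W|+C_n$, where only $C_n$ depends on $n$. By Lemma \ref{lem-H1} there is a unique $\tilde W\in Y+\HH$ with $L\tilde W=(A-A_0)W_x$, and
\[
\|\tilde W\|_{H^1}\le C\delta\|W\|_{H^1}+C_n .
\]
For $\delta$ small, $(W,s)\mapsto(\tilde W,\tilde s)$ therefore preserves the product of a large ball of $H^1$ with $\CS$. This set is convex and compact in $L^2\times C^0$. The map is continuous on it: along a subsequence of a convergent sequence, $W$ and its traces converge a.e.\ and $\nabla W$ converges weakly, so the linear problem passes to the limit. Schauder's theorem gives a fixed point $(W_n,s_n)$.

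By Lemma \ref{lem-H1}, $W_n-Y$ is continuous on $\overline D$. The value $Y(z)$ is a continuous function of $z$ and $W_n(z)$, with Lipschitz constant $C\delta$ in the latter. Hence $W_n$ is continuous too.

\emph{Step 2: uniform bounds.} The maps $W_n$ are $K$-quasiregular with a fixed $K$. They satisfy \eqref{side} on $\Sigma^\pm$ with $N=C\ve$, provided $C\delta\le\delta_1$. Also $|\ell^\pm W_n|\le C(\ve+\delta\|W_n\|_\infty)$ on $\Sigma^\pm$. Proposition \ref{prop-sup} gives
\[
\|W_n\|_\infty\le C(\ve+\delta\|W_n\|_\infty).
\]
We fix $\delta$ so that this implies $\|W_n\|_\infty\le C\ve$. We then choose $\ve_0$ with $C\ve_0<\delta$, so that the truncation is inactive.

\emph{Step 3: the limit.} By \eqref{est-osc}, the $W_n$ are equicontinuous on compact subsets of $\overline D\setminus\{O,P^\pm\}$. By \eqref{cacc}, they are bounded in $H^1_{\loc}(D)$. Along a subsequence, $W_n\to W$ uniformly on those compact sets and weakly in $H^1_{\loc}$, and $s_n\to s$ uniformly. The coefficients converge boundedly a.e. So \eqref{B1} holds, the boundary conditions hold on the open sides, and $s=\tilde s$. By Proposition \ref{prop-cont}(b), $W$ is continuous on $\overline D$, and hence $s^\pm\in C^1[0,l]$. Thus $(W,s)$ solves Problem B with $\|W\|_\infty\le C\ve$.
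\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(i)}]
The proof works for all small $|t|$. Let $\ve=\|U^I-U_0^I\|_{C^{0,\alpha}}$. For $s\in\CS$ and $\|W\|_\infty+\ve\le\delta$, \eqref{small} gives
\begin{equation}\label{est-non}
\|(A-A_0)W_x\|_{(\alpha)}+\sum_\pm\|G^\pm(p,E^\pm)\|_{C^{0,\alpha}(\Sigma^\pm)}\le C\big(\delta\|W\|_{X_\alpha}+\ve\big).
\end{equation}
Let $\tilde W$ solve Problem MBV with these data and $g^0=0$. By Proposition \ref{prop-lin}(b), $\|\tilde W\|_{X_\alpha}\le C_1(\delta\|W\|_{X_\alpha}+\ve)$. For $\ve$ small, the map $(W,s)\mapsto(\tilde W,\tilde s)$ therefore preserves $\{\|W\|_{X_\alpha}\le2C_1\ve\}\times\CS$. This set is convex and compact in the uniform norm. On it, uniform convergence implies weak convergence in $H^1_{\loc}$, so the map is continuous by uniqueness for Problem MBV. Schauder's theorem gives the solution.
\end{proof}

We record an a priori estimate. Suppose that \eqref{est-lin} holds for $t$ and $\alpha$. Let $W\in C^{0,\alpha}(\overline D)$ solve Problem B, with $\|W\|_\infty$ and $\|U^I-U_0^I\|_{C^{0,\alpha}}$ small. Then $W\in X_\alpha$ by \eqref{cacc}, and \eqref{est-lin} and \eqref{est-non} give
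\begin{equation}\label{apriori}
\|W\|_{X_\alpha}\le C\|U^I-U_0^I\|_{C^{0,\alpha}} .
\end{equation}
For constant exit pressure, H\"older continuity is automatic.

\begin{lemma}\label{lem-reg}
There are $\alpha',\delta>0$ with the following property. If $t=1$, $U^I$ is Lipschitz, and $W$ solves Problem B with $\|W\|_\infty+\|U^I-U_0^I\|_\infty\le\delta$, then $W\in C^{0,\alpha'}(\overline D)$.
\end{lemma}

\begin{proof}
Iterate \eqref{est-osc} with $\omega(r)=r$. For $\alpha'$ small, this gives
\begin{equation}\label{est-iter}
\osc_{B_r}W\le C(r/R)^{\alpha'}\big(\osc_{B_R}W+NR\big)
\end{equation}
whenever $\overline{B_R}$ meets at most one side. It remains to show, at each vertex $P$, that $o(r):=\max_{|z-P|=r}|W(z)-W(P)|$ is bounded by a multiple of $r^{\alpha'}$.

Suppose not, and let $r_n$ maximize $o(r)/(r+1/n)^{\alpha'}$ on a fixed small interval $[0,r_0]$. The maxima tend to infinity, so $r_n\to0$ and $r_n/o(r_n)\to0$. The maps $(W(P+r_nz)-W(P))/o(r_n)$ are bounded by $\max(1,|z|)^{\alpha'}$. By \eqref{est-iter}, a subsequence converges locally uniformly on the closed tangent sector minus its vertex. The limit $V$ is quasiregular, and $\max_{|z|=1}|V|=1$.

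On the two rays, $V$ satisfies the linearizations at $P$ of the two boundary conditions. So it takes values there in two lines, which are close to the kernels of two of $\ell^+,\ell^-,\ell^0$. For $t=1$ these kernels are distinct. After a linear change of the target with bounded distortion, the lines are the coordinate axes. The complex square $V^2$ is then real on the rays.

Factor $V^2=h\circ\Psi$, where $\Psi$ maps the sector quasiconformally onto the upper half-plane and fixes $0$ and $\infty$. For large $|z|$ we have $|\Psi(z)|\ge c|z|^{b}$, where $b>0$ depends only on the background. The function $h$ is bounded near $0$, so it extends by reflection to an entire function. It grows at most like the power $2\alpha'/b$. If $2\alpha'<b$, it is constant. Then $V$ is a constant lying on both lines, so $V=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(i)}]
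Existence follows from Theorems \ref{thm2}(i) and \ref{thm1}(i). For $t=1$ we decrease $\alpha$ so that it is not exceptional and $\alpha\le\alpha'$. In both problems, any two solutions $(W_i,s_i)$, $i=1,2$, in the stated class then satisfy $\|W_i\|_{X_\alpha}\le C\ve_0$, by \eqref{apriori}.

Put $V=W_1-W_2$. The mean value formula and \eqref{B2} give
\[
\|E_1-E_2\|_{C^{0,\alpha}}\le C\ve_0\|s_1-s_2\|_{C^1},\qquad
\|s_1-s_2\|_{C^1}\le C\big(\|V\|_\infty+\|E_1-E_2\|_\infty\big).
\]
Hence $\|s_1-s_2\|_{C^1}\le C\|V\|_\infty$ and $\|E_1-E_2\|_{C^{0,\alpha}}\le C\ve_0\|V\|_\infty$. The coefficient matrices $A_1,A_2$ of the two solutions satisfy $|A_1-A_2|\le C\|V\|_\infty$. Now
\begin{gather*}
LV=(A_1-A_0)V_x+(A_1-A_2)(W_2)_x,\\
\ell^\pm V=G^\pm(p_1,E_1^\pm)-G^\pm(p_2,E_2^\pm)\quad\text{on }\Sigma^\pm,
\end{gather*}
and $\ell^0V$ is constant on $\Sigma^0$. Since $\po_pG^\pm$ vanishes at the background, \eqref{est-lin} yields $\|V\|_{X_\alpha}\le C\ve_0\|V\|_{X_\alpha}$. So $V=0$ and $s_1=s_2$.
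\end{proof}

\section{Optimality of the thresholds}\label{sec-opt}

The examples are built from shear flows. The function $\xi=w_0^{I-}x_1-x_2$ is constant on the streamlines of $U_0^{I-}$. Let $b$ be a function that vanishes on $(-\infty,\xi_0]$ for some $\xi_0>0$. Denote by $U^I[b]$ the flow obtained from $U_0^I$ by adding $b(\xi)$ to the density of $U_0^{I-}$. It solves \eqref{euler} and equals the background near $O$, so it is admissible.

Along the background Mach stem, $\xi$ increases linearly from $0$ to $\xi_l:=(w_0^{I-}-k^-)l$. Along any Mach stem with $\NN_0$ small, it increases at nearly the same rate.

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(ii)}]
Let $b_n$ be the convolution of $\omega(\max(\cdot,0))$ with a mollifier supported in $(0,1/n)$. It is smooth and nondecreasing, vanishes on $(-\infty,0]$, has modulus of continuity $\omega$, and tends to $\omega$ on $(0,\infty)$. Take $b(\xi)=\ve b_n(\xi-\xi_l/2)$, with $\ve$ small and fixed. Then $\|U^I[b]-U_0^I\|_\omega\le C\ve$ for all $n$.

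Suppose that (1)--(3) hold with $\NN_0\le\delta$, where $\delta$ is small. Then \eqref{B1}--\eqref{B2} hold, and
\[
f=\big(p-p_0,\ w-\Theta^-(p,U_0^{I-})\big)
\]
is a sense-preserving quasiregular map. Its distortion and supremum are bounded independently of $n$. On $\Sigma^-$ we have $f_2=\Theta^-(p,E^-)-\Theta^-(p,U_0^{I-})$. By Lemma \ref{lem-polar}(c), $\frac12b(\xi)\le f_2/\kappa\le2b(\xi)$ there.

Let $z_0\in\Sigma^-$ be the point where $\xi=\xi_l/2$. It stays away from the vertices. Write $f=h\circ\Psi$ as in (Q1), with $\Psi(z_0)=1$, and put $v(\theta)=\operatorname{Im}h(e^{i\theta})$. By the H\"older bounds in (Q1), there are $\theta_0,c,q>0$, independent of $n$, such that for one choice of sign
\[
v(\mp\theta)=0,\qquad v(\pm\theta)/\kappa\ge\tfrac12\ve\, b_n(c\theta^q),\qquad 0<\theta<\theta_0 .
\]
Schwarz's formula reads
\[
\operatorname{Re}h(r)-\operatorname{Re}h(0)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{2r\sin\theta}{1-2r\cos\theta+r^2}\,v(\theta)\,d\theta .
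\]
The left side and the contribution of $|\theta|\ge\theta_0$ are bounded. Letting $r\to1$ and using Fatou's lemma, we obtain
\[
\ve\int_0^{\theta_0}b_n(c\theta^q)\,\frac{d\theta}\theta\le C .
\]
Since $\omega^*(1)=\infty$, the left side tends to infinity with $n$. So for large $n$ there is no such solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(ii)}]
Decreasing $\alpha$, we may assume that $\alpha>\alpha_*$ is not exceptional. Fix a nonzero $b\in C_c^\infty(0,\xi_l)$ with $\kappa b\ge0$. Suppose that, for a sequence $\ve\to0$, the flows $U^I[\ve b]$ have solutions with $\NN_0\le\delta$ and $\NN_\alpha<\infty$. By \eqref{apriori}, $W/\ve$ is bounded in $X_\alpha$. A subsequence converges uniformly to a nonconstant $V\in X_\alpha$ with
\[
LV=0,\qquad v_1=0\text{ on }\Sigma^+,\qquad v_2=\kappa b(\xi_lx/l)\text{ on }\Sigma^-,\qquad v_2=0\text{ on }\Sigma^0 .
\]
The open map $(v_1,v_2)$ sends $\po D$ into the closed set $\{v_2\ge0\}\cup\{v_1=0\}$, whose complement has no bounded component. So it sends $D$ into the interior of this set, that is, $v_2>0$ in $D$.

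Let $z_0\in\{O,P^+,P^0\}$ be a point where the least positive eigenvalue is $\alpha_*$. Then $v_2(z_0)=0$. Let $c_\lambda r^\lambda\phi_\lambda$ be the first nonzero term in \eqref{expand}. Dividing by $r^\lambda$ and letting $r\to0$ shows that $c_\lambda\ell^-\phi_\lambda\ge0$. But $V\in C^{0,\alpha}$ forces $\lambda\ge\alpha>\alpha_*$. So $\phi_\lambda$ turns through more than $\pi$, and $\ell^-\phi_\lambda$ changes sign. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(ii)}]
We construct a shear layer that the background Mach stem misses, but that a second Mach stem captures. We first do this for Problem B with a small $t<0$.

Put $\tau^0=(\tau^--t\tau^+)/(1-t)$, so that $\ell^0=(1-t)(1,\tau^0)$. For $t<0$ we have $\tau^0>\tau^-$, and the least positive eigenvalue at $P^-$ is
\[
\lambda=\frac{\arctan(\tau^0/\mu_-)-\arctan(\tau^-/\mu_-)}{\pi/2-\theta_-}.
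\]
Let $\alpha_1=\min(\alpha,\frac14)$. Fix $t<0$ so close to $0$ that $\lambda<\alpha_1$ and that Proposition \ref{prop-lin}(b) holds for $\alpha$ and $\alpha_1$. For $g\in C^1[0,l]$, let $V[g]\in X_{\alpha_1}$ solve Problem MBV with $g^-=g(x)$ and all other data zero. Set
\[
\JJ(g)=\int_{\Sigma^-}\ell^+V[g]\,dx .
\]

\emph{Step 1.} We claim that no constant $N$ satisfies
\begin{equation}\label{false}
|\JJ(g)|\le Nd\|g'\|_\infty\quad\text{for all }0<d<l/2\text{ and all }g\text{ supported in }[l-d,l].
\end{equation}
Let $Y_0=r^\lambda\phi_\lambda$ be the homogeneous solution at $P^-$. It is given by a multiple of $(z-P^-)^\lambda$, so it is defined in the half-plane $x\le l$. For $h\ge0$ put $Y_h(x,y)=Y_0(x,y+h)$. Then $\ell^0Y_h=0$ on $\Sigma^0$. Let $\eta$ be a cutoff that equals $1$ near $P^-$ and is supported in a small disc. Let $R_h\in X_{\alpha_1}$ solve Problem MBV with $F=-L(\eta Y_h)$ and zero boundary data, and put $V_h=\eta Y_h+R_h$.

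As $h\to0$, the functions $F$ converge uniformly, so $V_h\to V_0$ uniformly. The function $V_0$ solves the homogeneous problem. It is nonzero because $\eta Y_0\notin C^{0,\alpha_1}$. By Lemma \ref{lem-kernel}, $\int_{\Sigma^-}\ell^+V_0\,dx\ne0$. For $h>0$ we have $V_h=V[g_h]$, where $g_h=\eta\,\ell^-Y_h|_{\Sigma^-}$. Hence $\JJ(g_h)$ has a nonzero limit.

On the other hand $\ell^-Y_0=0$ on $\Sigma^-$. With $r=l-x$, this gives
\[
|g_h|+(r+h)|g_h'|\le Ch(r+h)^{\lambda-1}.
\]
A dyadic partition of unity in $r+h$ splits $g_h$ into finitely many pieces $g_{h,j}$, $j\ge0$. Each is supported in $r\le2^{j+1}h$ and satisfies $2^jh\|g_{h,j}'\|_\infty\le Ch^\lambda2^{-j(1-\lambda)}$. So \eqref{false} would imply $|\JJ(g_h)|\le CNh^\lambda\to0$. This proves the claim.

Consequently there are $g_n$, supported in $[l-d_n,l]$, with
\begin{equation}\label{gn}
\|g_n'\|_\infty\to0,\qquad |\JJ(g_n)|/d_n\to\infty .
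\end{equation}
Since $\JJ$ is bounded on $C^1$, we have $d_n\to0$.

\emph{Step 2.} Add $g_n(x_1)/\kappa$ to the density of $U_0^{I-}$. This field need not solve \eqref{euler}, but the proof of Theorem \ref{thm2}(i) applies to it. It gives a solution $(W,s)$ of Problem B with $\|W\|_{X_\alpha}\le Cd_n^{1-\alpha}$. By \eqref{apriori}, $\|W\|_{X_{\alpha_1}}\le C\|g_n\|_{C^{0,\alpha_1}}\le Cd_n^{3/4}$. By \eqref{Blin} and Taylor's formula, $W-V[g_n]$ solves Problem MBV with quadratically small data. Hence $W=V[g_n]+O(d_n^{3/2})$ uniformly.

We have $p-p_0=(\ell^+W-\ell^-W)/(\tau^+-\tau^-)$ and $\int|g_n|=O(d_n^2)$. Integrating the shock equation in \eqref{B2} therefore gives
\[
s^-(l)-k^-l=\frac{\po_pH^-}{\tau^+-\tau^-}\,\JJ(g_n)+O(d_n^{3/2}),
\]
with $\po_pH^-\ne0$ evaluated at the background. By \eqref{gn}, after changing the sign of $g_n$ if necessary, $(k^-l-s^-(l))/d_n\to+\infty$. So for large $n$,
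\[
\xi(x,s^-(x))>\xi_l\qquad\text{for }l-d_n\le x\le l .
\]

Define $b\in C^1(\R)$ by $b(\xi(x,s^-(x)))=g_n(x)/\kappa$, extended by zero to the left and affinely to the right. Then $b=0$ on $(-\infty,\xi_l]$, and $U^I[b]\to U_0^I$ in $C^1$. On $S^\pm$, the flow $U^I[b]$ has the same trace as the field used above, so $(W,s)$ solves Problem B for $U^I[b]$. On the background shocks it equals $U_0^I$, so the background is a second solution.

\emph{Step 3.} The reconstruction in Lemma \ref{lem-equiv} gives two distinct flows that satisfy (1)--(3), with $w+\tau^0p$ constant on $\LL$. Multiply all pressures and densities, including the incoming ones, by $\tau^0/\tau^-$; recall that $\tau^-\neq0$. This preserves \eqref{euler}, \eqref{RH} and admissibility, and it turns the exit condition into (4). The factor tends to $1$ as $t\to0$. Choosing first $|t|$ small and then $n$ large completes the proof.
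\end{proof}

\end{document}
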